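# Maximum likelihood in general hidden Markov models: consistency without exponential separation, and asymptotic normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douc, Moulines, Olsson and van Handel proved that the maximum likelihood estimator (MLE) in a general hidden Markov model is consistent under an exponential separation assumption, which they verified for finite and for geometrically ergodic chains. We show that this assumption is automatic: under their other hypotheses it holds at every parameter that cannot reproduce the stationary law of the data. We then prove consistency under two conditions that are weaker than both their remaining hypotheses and those of Douc and Moulines. False parameters may give subgeometric, reducible or transient chains. Finally, under local smoothness and moment conditions on the complete data, we prove that the MLE is asymptotically normal on an arbitrary Polish state space. No minorization condition or rate of filter forgetting is assumed. The results apply to the stochastic volatility model.

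## 1. Setting and previous results

Let $\mathsf X,\mathsf Y$ be Polish spaces and $\Theta$ a metric space. For $\theta\in\Theta$, let $Q_\theta$ be a Markov kernel on $\mathsf X$, and let $g_\theta(x,\cdot)$ be a probability density with respect to a σ-finite measure $dy$ on $\mathsf Y$. Both are jointly Borel. Write $\mathbb P^\chi_\theta$ for the law of the hidden Markov model $(X_k,Y_k)_{k\ge0}$ with $X_0\sim\chi$, and $P^\chi_\theta$ for the law of its observations. For a word $y=y_0^{r-1}$ and a measure $\lambda$ on $\mathsf X$, put

$$L_\theta\langle y\rangle(x_0,B)=\int 1_B(x_r)\prod_{k=0}^{r-1}g_\theta(x_k,y_k)\,Q_\theta(x_k,dx_{k+1}),\qquad p^\lambda_\theta(y)=\lambda L_\theta\langle y\rangle(\mathsf X).$$

A superscript $x$ stands for $\delta_x$. The total variation norm is $\|m\|=\sup_{|f|\le1}|m(f)|$. Suprema over $\theta$ and $x$ are universally measurable, as in [1, Remark 1].

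The data have a stationary ergodic law $P$, with expectation $E$ and finite-dimensional densities $p$. Unless stated otherwise, "a.s." and "in probability" refer to $P$. Following Leroux [4], define

$$\Theta^\star=\{\theta:\ P^\pi_\theta=P\text{ for some }Q_\theta\text{-invariant probability }\pi\}.$$

Fix an initial law $\nu$ and set $\ell_n(\theta)=\log p^\nu_\theta(Y_0^n)$. An *approximate MLE* is an estimator with $\ell_n(\hat\theta_n)\ge\sup_\Theta\ell_n-o(n)$ a.s.

**The theorem of [1].** Here $\Theta$ is compact, $P$ is the stationary observation law of a parameter $\theta^\star$, and a class $[\theta^\star]$ of parameters equivalent to $\theta^\star$ is given. The assumptions are as follows, with (A3)–(A6) required for each $\theta\notin[\theta^\star]$.

- **(A1)** $Q_{\theta^\star}$ is positive Harris recurrent.
- **(A2)** $E\log^+\sup_xg_{\theta^\star}(x,Y_0)<\infty$ and $E|\log p(Y_0)|<\infty$.
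- **(A3)** A fixed iterate $Q_\theta^l$ has a bounded density with respect to a fixed σ-finite measure $\lambda$.
- **(A4)** This bound is uniform on a neighbourhood $U$ of $\theta$. Both $\sup_{\theta'\in U,x}g_{\theta'}(x,Y_0)$ and, for some $r_\theta$, $\sup_{\theta'\in U}p^\lambda_{\theta'}(Y_0^{r_\theta})$ have finite $\log^+$ moments.
- **(A5)** For $n\ge r_\theta$, the map $\theta'\mapsto p^\lambda_{\theta'}(Y_0^n)$ is a.s. upper semicontinuous at $\theta$.
- **(A6)** If $p_\theta^\lambda(Y_0^{r_\theta})>0$ a.s., let $\tilde P_\theta$ be the law with densities $p^\lambda_\theta(y_0^n)p(y_0^{r_\theta})/p^\lambda_\theta(y_0^{r_\theta})$. There are events $A_n\in\sigma(Y_0^n)$ with $\liminf P(A_n)>0$ and $\limsup n^{-1}\log\tilde P_\theta(A_n)<0$.

Theorem 1 of [1] concludes that $\hat\theta_n\to[\theta^\star]$ a.s., under conditions on $\nu$ that imply $P\ll P^\nu_{\theta^\star}$ [1, Lemma 7].

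**Later consistency results.** Douc and Moulines [2] proved convergence to the maximizers of the limiting log-likelihood, also for misspecified models. Put $\bar g(y)=\sup_{\theta,x}g_\theta(x,y)$. They assume that $\Theta$ is compact and that the following hold for some $r$.

- **(B1)** There is $K\subset\mathsf Y^r$ of probability greater than $2/3$ with this property. For each $\eta_0>0$ there are $S\subset\mathsf X$ and $R<\infty$ such that, for all $\theta$ and $z\in K$,
$$\sup_{x\notin S}p^x_\theta(z)\le\eta_0\sup_xp^x_\theta(z)<\infty,\qquad \varphi(x)\xi(B)\le L_\theta\langle z\rangle(x,B\cap S)\le R\varphi(x)\xi(B)\quad(x\in S).$$
The function $\varphi>0$ and the probability $\xi$ on $S$ may depend on $(\theta,z)$.
- **(B2)** $E\log^-\inf_\theta\inf_{x\in D}L_\theta\langle Y_0^{r-1}\rangle(x,D)<\infty$ for some nonempty $D$.
- **(B3)** $g_\theta>0$ and $E\log^+\bar g(Y_0)<\infty$.
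- **(B4)** For each $x$ and all large $n$, the map $\theta\mapsto p_\theta^x(Y_0^n)$ is a.s. continuous.

Douc, Roueff and Sim [3] observed that (A6) "seems difficult to check" for polynomially ergodic chains. They identified the set of maximizers by another route. It requires positive observation densities, a unique invariant law for every parameter, and a stationary version of the filter run with the wrong parameter.

**Asymptotic normality.** This is left open in [1]. It is known for finite state spaces [5], and under uniform mixing conditions that essentially require a compact state space [6, 7, 8]. In the latter setting, Douc [9] characterized nonsingularity of the Fisher information. The general treatment [10] has gaps, as reported in [1]. The recent papers [11, 12] treat other classes of latent models through ergodic properties of the filter recursion and its derivatives.

## 2. New results

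We use two conditions at a point $\theta$, both involving a neighbourhood $U$ of $\theta$. The first is Wald's envelope condition, in a form that does not depend on the reference measure.

**(W)** There is a Borel function $G\ge1$ with $E\log G(Y_0)<\infty$ and
$$\sup_{\theta'\in U}\sup_xg_{\theta'}(x,Y_0)\le G(Y_0)p(Y_0)\quad\text{a.s.}$$

The second says that, with positive probability, a block of observations nearly dominates the hidden state by a finite measure.

**(D)** There are $r\ge1$ and $\delta>0$ with this property. For every $\eta>0$ there are a Borel set $A\subset\mathsf Y^r$ with $P(Y_0^{r-1}\in A)\ge\delta$, an integer $n_0>r$, and finite measures $\lambda_{\theta',y}$, Borel in $y\in A$, such that:

- **(D1)** $L_{\theta'}\langle y\rangle(x,B)\le\lambda_{\theta',y}(B)+\eta$ for all $\theta'\in U$, $y\in A$, $x\in\mathsf X$ and Borel $B$.
- **(D2)** For each $n\ge n_0$, a.s. on the event $y:=Y_0^{r-1}\in A$, the map $\theta'\mapsto p_{\theta'}^{\lambda_{\theta',y}}(Y_r^{n-1})$ is upper semicontinuous at $\theta$.

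**Theorem 1 (consistency).** *Let $C\subset\Theta\setminus\Theta^\star$ be compact. Suppose (W) and (D) hold at every point of $C$, with neighbourhoods relative to $C$. Then for some $c>0$,*

$$\limsup_{n\to\infty}\frac1n\log\frac{\sup_{\theta\in C}\sup_xp^x_\theta(Y_0^n)}{p(Y_0^n)}\le-c\quad\text{a.s.}\tag{1}$$

*Suppose also that some $\theta^\star$ satisfies*

$$\liminf_{n\to\infty}\frac1n\log\frac{p^\nu_{\theta^\star}(Y_0^n)}{p(Y_0^n)}\ge0\quad\text{a.s.},\tag{2}$$

*as is the case when $P\ll P^\nu_{\theta^\star}$. Then every approximate MLE a.s. lies outside $C$ for all large $n$. In particular, if $\Theta$ is compact and (W), (D) hold outside $\Theta^\star$, then $d(\hat\theta_n,\Theta^\star)\to0$ a.s.*

**Theorem 2 (separation is automatic).** *Let $\theta\notin\Theta^\star$, and assume (D) with $U$ replaced by $\{\theta\}$, so that (D2) is vacuous. Then there are a bounded Borel $h:\mathsf Y^s\to\mathbb R$ with $Eh(Y_0^{s-1})=0$ and constants $K,c>0$ such that*

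$$\sup_xP^x_\theta(Y_0^{n-1}\in\mathcal T_n)\le Ke^{-cn},\qquad\text{where }\ \mathcal T_n=\Big\{y_0^{n-1}:\sum_{k=0}^{n-s}h(y_k^{k+s-1})\le n/2\Big\}.$$

Note that $P(Y_0^{n-1}\in\mathcal T_n)\to1$ by the ergodic theorem.

**Proposition 3 (scope).**

*(a) Under (A1)–(A5), conditions (W) and (D) hold on every compact set disjoint from $[\theta^\star]$, and (A6) is equivalent to $\Theta^\star\subset[\theta^\star]$.*

*(b) Conditions (B1)–(B4) imply (W) and (D). If $\theta^\star\in\Theta^\star$, then (2) holds for every initial law admitted in [2].*

*(c) Conditions (W) and (D) hold if $\Theta$ is compact and:*

- *$(\theta,x)\mapsto Q_\theta(x,\cdot)$ is continuous in total variation, and $\theta\mapsto g_\theta(x,y)$ is continuous;*
- *$E\log^+(\bar g(Y_0)/p(Y_0))<\infty$;*
- *for some $r$ and compact sets $K_j$, we have $\sup_\theta\sup_{x\notin K_j}p^x_\theta(Y_0^{r-1})\to0$ as $j\to\infty$ with positive probability.*

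Thus Theorem 1 contains the main theorem of [1], and (A6) can be deleted from that theorem once $[\theta^\star]$ is taken to be $\Theta^\star$. Theorem 1 also covers the well-specified case of [2], with limit set $\Theta^\star$ and without the additional assumptions of [3]. Section 7 gives a model outside all three papers. We do not treat misspecified limits.

For the last theorem, let $\Theta\subset\mathbb R^d$ contain an open ball $U$ centred at $\theta^\star$.

**(N1)** For $\theta\in U$, $Q_\theta(x,dx')=q_\theta(x,x')Q_{\theta^\star}(x,dx')$ with $q_{\theta^\star}=1$. The Borel functions $q_\theta(x,x')$ and $g_\theta(x,y)$ are strictly positive and $C^1$ in $\theta$.

Define the complete-data scores $s_0(\theta)=\nabla\log g_\theta(X_0,Y_0)$ and $s_k(\theta)=\nabla\log[q_\theta(X_{k-1},X_k)g_\theta(X_k,Y_k)]$ for $k\ge1$.

**(N2)** For $\theta\in U$, $Q_\theta$ has an invariant probability $\pi_\theta$, and $\Phi_\theta(x)=\sum_{n\ge0}\|Q_\theta^n(x,\cdot)-\pi_\theta\|$ is finite for every $x$. With $\pi=\pi_{\theta^\star}$, there is $a>2d$ such that

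$$\sup_{\theta\in U}\sup_{k\ge0}\mathbb E^\chi_\theta\big[\Phi_\theta(X_k)^a+|s_k(\theta)|^a\big]<\infty\qquad\text{for }\chi\in\{\nu,\pi\}.$$

This allows polynomial ergodicity. Let $P=P^\pi_{\theta^\star}$, $\mathbb P=\mathbb P^\pi_{\theta^\star}$, $M_n(\theta)=\sum_{k=1}^ns_k(\theta)$, and

$$\Delta_n=n^{-1/2}\,\mathbb E[M_n(\theta^\star)\mid Y_1^n].$$

**Theorem 4 (asymptotic normality).** *Assume (N1) and (N2).*

*(a) The Fisher information rate $I=\lim E\Delta_n\Delta_n^T$ exists, and $\Delta_n\Rightarrow N(0,I)$. Uniformly for $u$ in bounded sets,*
$$\ell_n(\theta^\star+u/\sqrt n)-\ell_n(\theta^\star)=u^T\Delta_n-\tfrac12u^TIu+o_P(1).$$

*(b) $I$ is nonsingular if and only if there are a bounded vector-valued function $h$ of finitely many observations and $c>0$ such that*
$$|\mathbb E^{\pi_\theta}_\theta h-Eh|\ge c|\theta-\theta^\star|\quad\text{for $\theta$ near }\theta^\star.\tag{3}$$

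*(c) Suppose $I$ is nonsingular, $\hat\theta_n\to\theta^\star$ in probability, and $\ell_n(\hat\theta_n)\ge\sup_U\ell_n-o_P(1)$. Then*
$$\sqrt n(\hat\theta_n-\theta^\star)=I^{-1}\Delta_n+o_P(1)\Rightarrow N(0,I^{-1}).$$

Conditions (N1) and (N2) involve only one derivative, and neither involves the filter. Because it requires $g_\theta>0$, Theorem 4 does not contain every earlier normality result.

## 3. Proof of Theorem 2

**Normalization of (D).** Write $p^\otimes(y_0^{n-1})=\prod_kp(y_k)$. Choose $\kappa>0$ so that $\{p^\otimes\ge\kappa\}\subset\mathsf Y^r$ has probability at least $1-\delta/4$. This set has $dy$-measure at most $1/\kappa$. Given $\eta$, apply (D) with $\kappa\eta$. Intersect $A$ with $\{p^\otimes\ge\kappa\}$ and with $\{y:\lambda_{\theta,y}(\mathsf X)\le M\}$ for a large $M$. We obtain

$$P(Y_0^{r-1}\in A)\ge\delta/2,\qquad L_{\theta'}\langle y\rangle(x,B)\le\lambda_{\theta',y}(B)+\eta\,p^\otimes(y)\quad(y\in A),\tag{4}$$

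and the measure $\lambda_A=\int_A\lambda_{\theta,y}\,dy$ is finite.

**Step 1: duality.** Write $Q=Q_\theta$. Let $\mathcal W$ be the linear space of all functions

$$H+Qv-v,\qquad H(x)=\mathbb E^x_\theta h(Y_0^{s-1}),$$

where $s\ge1$, $h$ and $v$ are bounded Borel functions, and $Eh(Y_0^{s-1})=0$. We claim that some element of $\mathcal W$ is at least $1$ everywhere.

Suppose not. Then $\sup w\ge0$ for every $w\in\mathcal W$. By Hahn–Banach, there is a linear functional $\rho$ on the bounded Borel functions that vanishes on $\mathcal W$ and satisfies $\rho(f)\le\sup f$. Thus $\rho$ is a finitely additive probability, and

$$\rho(Qv)=\rho(v),\qquad\rho\big(x\mapsto P^x_\theta(F)\big)=P(F)\tag{5}$$

for every bounded $v$ and every event $F$ depending on finitely many observations.

Consider its Yosida–Hewitt countably additive part [14],

$$\rho_c(B)=\inf\sum_i\rho(B_i),$$

where the infimum is over countable Borel partitions of $B$. This is the largest countably additive measure below $\rho$. The measure $\rho_cQ$ is countably additive, and it lies below $\rho$ by (5). Hence $\rho_cQ\le\rho_c$. The two measures have equal mass, so $\rho_cQ=\rho_c$.

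To see that $\rho_c\ne0$, take $\eta<\delta/2$ in (4) and define

$$\rho_A(B)=\rho\big(x\mapsto\mathbb P^x_\theta(Y_0^{r-1}\in A,\ X_r\in B)\big).$$

By (4) and (5), we have $\rho_A\le\rho$, $\rho_A(\mathsf X)\ge\delta/2$ and $\rho_A(B)\le\lambda_A(B)+\eta$. So for any countable partition $(B_i)$ of $\mathsf X$,

$$\sum_{i\le N}\rho(B_i)\ge\rho_A(\mathsf X)-\rho_A\Big(\bigcup_{i>N}B_i\Big)\ge\frac\delta2-\eta-\lambda_A\Big(\bigcup_{i>N}B_i\Big).$$

Letting $N\to\infty$ gives $\rho_c(\mathsf X)\ge\delta/2-\eta>0$.

Therefore $\pi'=\rho_c/\rho_c(\mathsf X)$ is an invariant probability. By (5), $P^{\pi'}_\theta\le P/\rho_c(\mathsf X)$. A stationary law that is absolutely continuous with respect to an ergodic one equals it. So $\theta\in\Theta^\star$, a contradiction. The claim follows.

**Step 2: concentration.** Take $h,v$ with $H+Qv-v\ge1$. As in the Poisson equation method of [15], write

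$$\sum_{k<N}h(Y_k^{k+s-1})=\sum_{k<N}(H+Qv-v)(X_k)+\sum_{k<N}d_k+v(X_0)-v(X_N),\tag{6}$$

where $d_k=h(Y_k^{k+s-1})-H(X_k)+v(X_{k+1})-Qv(X_k)$.

Let $\mathcal F_k=\sigma(X_0^k,Y_0^{k-1})$. Then $d_k$ is bounded and $\mathcal F_{k+s}$-measurable, and $\mathbb E^x_\theta[d_k\mid\mathcal F_k]=0$. So the $d_k$ form martingale differences along each residue class modulo $s$. With $N=n-s+1$, the event $\mathcal T_n$ forces $\sum_{k<N}d_k\le-n/2+s+2\|v\|_\infty$. The Azuma–Hoeffding inequality, applied to each residue class, gives an exponential bound independent of $x$. ∎

## 4. Proof of Theorem 1

Markov's inequality and the Borel–Cantelli lemma give the following fact:

$$\text{if }f_n\ge0\text{ and }\int f_n\,dy_0^{n-1}\le c_n,\text{ then a.s. }f_n(Y_0^{n-1})\le n^2c_n\,p(Y_0^{n-1})\text{ for large }n.\tag{7}$$

Fix $\theta\in C$. For a word $y$, define

$$\tilde p(y)=\lim_{j\to\infty}\ \sup_{\theta'\in U,\ d(\theta',\theta)<1/j}\ \sup_xp^x_{\theta'}(y).$$

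**Step 1: $\tilde p/p$ decays exponentially.** Take $c,K,\mathcal T_n$ from Theorem 2. Put

$$\gamma=1+E\log G(Y_0),\qquad\varepsilon=\min\{1/4,\ c/(4\gamma)\},\qquad\Gamma_t=\prod_{k<t}G(Y_k).$$

Next choose $\eta\in(0,1)$ with $\eta^{\varepsilon\delta/(4r)}\le e^{-\gamma-1}$, and take the corresponding set $A$ and measures in (4). The order matters: $c$ does not depend on $\eta$. For words of length $m>r$, set

$$f(y_0^{m-1})=1_A(y_0^{r-1})\,p_\theta^{\lambda_{\theta,y_0^{r-1}}}(y_r^{m-1}).$$

Fix a large $n$ and let $a_t=\tilde p(Y_t^{n-1})$. Almost surely, for all $t\le\varepsilon n$,

$$a_t\le G(Y_t)p(Y_t)\,a_{t+1},\tag{8}$$

$$a_t\le f(Y_t^{n-1})+\eta\,p^\otimes(Y_t^{t+r-1})\,a_{t+r}\qquad\text{if }Y_t^{t+r-1}\in A.\tag{9}$$

Inequality (8) follows from (W). For (9), integrating (4) over level sets gives
$$L_{\theta'}\langle y\rangle\psi(x)\le\lambda_{\theta',y}(\psi)+\eta p^\otimes(y)\sup\psi$$
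for bounded $\psi\ge0$. Apply this to $\psi(x')=p^{x'}_{\theta'}(Y_{t+r}^{n-1})$, take suprema, and use (D2).

Start at $t=0$. While $t\le\varepsilon n$, apply (9) when possible and (8) otherwise. Bound the final $a_t$ using (W). If (9) is used $N_n$ times, the result is

$$a_0\le\Gamma_{\lfloor\varepsilon n\rfloor}\sum_{t\le\varepsilon n}p^\otimes(Y_0^{t-1})f(Y_t^{n-1})+\eta^{N_n}\Gamma_n\,p^\otimes(Y_0^{n-1}).$$

Each use of (9) covers $r$ indices, so $rN_n\ge\#\{t\le\varepsilon n:Y_t^{t+r-1}\in A\}$. By the ergodic theorem, a.s. for large $n$,

$$N_n\ge\frac{\varepsilon\delta n}{4r},\qquad\Gamma_n\le e^{\gamma n},\qquad\Gamma_{\lfloor\varepsilon n\rfloor}\le e^{cn/4}.$$

The partial sums of $h(Y_k^{k+s-1})$ up to time $n$ are uniformly $o(n)$. Hence, for large $n$, we also have $Y_{t+r}^{n-1}\in\mathcal T_{n-t-r}$ for every $t\le\varepsilon n$. It follows that

$$a_0\le e^{cn/4}f_n(Y_0^{n-1})+e^{-n}p^\otimes(Y_0^{n-1}),$$

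where

$$f_n(y_0^{n-1})=\sum_{t\le\varepsilon n}p^\otimes(y_0^{t-1})\,f(y_t^{n-1})\,1_{\mathcal T_{n-t-r}}(y_{t+r}^{n-1}).$$

Since $n-t-r\ge n/2$, Theorem 2 gives $\int f_n\le n\lambda_A(\mathsf X)Ke^{-cn/2}$. By (7),

$$\limsup_n\frac1n\log\frac{\tilde p}{p}(Y_0^{n-1})\le-\min\{c/4,1\}\quad\text{a.s.}\tag{10}$$

**Step 2: passing to a neighbourhood.** The variable in (10) is at most

$$W_n=n^{-1}\log\Gamma_n+n^{-1}\log^+(p^\otimes/p)(Y_0^{n-1}).$$

By the ergodic theorem, (7), and $E[p^\otimes/p]\le1$, we have $W_n\to E\log G(Y_0)$ a.s. and in $L^1$. Apply Fatou's lemma to $W_n-n^{-1}\log(\tilde p/p)$. This shows that $E\log(\tilde p/p)(Y_0^{m-1})<0$ for some $m$. By monotone convergence, there is a neighbourhood $U'\subset U$ of $\theta$ such that

$$E\log F(Y_0^{m-1})<0,\qquad\text{where }F=\sup_{\theta'\in U'}\sup_xp^x_{\theta'}/p.$$

**Step 3: blocking.** We average over offsets, as in [1]. The function $\sup_{\theta'\in U'}\sup_xp^x_{\theta'}$ is submultiplicative under concatenation of words.

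For each $j\in\{0,\dots,m-1\}$, divide $\{0,\dots,n-1\}$ into the complete blocks $[t,t+m-1]$ with $t\equiv j\pmod m$, and singletons at the two ends. The product of the $p$-densities of these pieces is a probability density. By (7), it is eventually at most $n^2p(Y_0^{n-1})$. Bound the blocks using $F$ and the singletons using (W), take logarithms, and average over $j$:

$$\log\frac{\sup_{U'}\sup_xp^x_{\theta'}(Y_0^{n-1})}{p(Y_0^{n-1})}\le\frac1m\sum_{t=0}^{n-m}\log F(Y_t^{t+m-1})+\sum_{k<m\text{ or }n-m\le k<n}\log G(Y_k)+2\log n.$$

After division by $n$, the right side tends a.s. to $m^{-1}E\log F\in[-\infty,0)$. Covering $C$ by finitely many such neighbourhoods proves (1).

The statements about $\hat\theta_n$ follow by comparing (1) with (2). For the last one, take $C=\{\theta:d(\theta,\Theta^\star)\ge1/j\}$. Finally, if $P\ll P^\nu_{\theta^\star}$, then the martingale $p/p^\nu_{\theta^\star}$ has a finite limit a.s., which gives (2). ∎

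## 5. Proof of Proposition 3

For any probability density $q$ on $\mathsf Y$, the inequality $\log^-p\le\log^-q+q/p$ gives

$$E\log^-p(Y_0)\le E\log^-q(Y_0)+1.\tag{11}$$

We extend $\bar g$ to words by taking products.

**(a)** Take the supremum in $\bar g$ over the neighbourhood in (A4). Condition (W) follows from (A2) and (A4).

Let $M$ bound the densities in (A3) on that neighbourhood. Put $r=l+r_\theta+1$ and

$$\lambda_{\theta',y}=M\bar g(y_0^{l-1})\,\lambda L_{\theta'}\langle y_l^{r-1}\rangle.$$

By (A4), these measures are finite for $y$ in a set of probability one. They satisfy (D1) with $\eta=0$, and (D2) follows from (A5).

Now let $\theta\notin[\theta^\star]$. Suppose first that $\theta\notin\Theta^\star$. Under $\tilde P_\theta$, the law of $Y_{r_\theta+1}^\infty$ is a mixture of the laws $P^x_\theta$. So Theorem 2 gives (A6) at $\theta$, with $A_n=\{Y_{r_\theta+1}^n\in\mathcal T_{n-r_\theta}\}$.

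Suppose instead that $P=P^{\pi'}_\theta$ with $\pi'$ invariant. Then $\pi'=\pi'Q_\theta^l\le M\lambda$, so $p\le Mp^\lambda_\theta$. Hence $\tilde P_\theta$ is defined, and $\tilde P_\theta(A_n)\ge E[w1_{A_n}]$, where $w=(p/Mp^\lambda_\theta)(Y_0^{r_\theta})>0$ a.s. Thus $\tilde P_\theta(A_n)\to0$ forces $P(A_n)\to0$, and (A6) fails.

**(b)** Fix $x_0\in D$. Since $p^{x_0}_\theta(Y_0^{r-1})\le g_\theta(x_0,Y_0)\bar g(Y_1^{r-1})$, conditions (B2) and (B3) give $E\log^-g_\theta(x_0,Y_0)<\infty$. Condition (W) now follows from (11) and (B3).

By (B2), $\inf_\theta p^{x_0}_\theta(Y_0^{2r-1})>0$ a.s. Also $P(Y_0^{2r-1}\in K\times K)>1/3$. So there are $M$ and a Borel set $A\subset K\times K$ of probability at least $1/4$ such that, for $y=(z,z')\in A$,

$$\bar g(z)\le M,\qquad\bar g(z')\le M,\qquad\inf_\theta p^{x_0}_\theta(y)\ge1/M.$$

Given $\eta$, apply (B1) with $\eta_0M^2<\min\{\eta,1/(2M)\}$. If $x\notin S$, then $L_\theta\langle y\rangle(x,\mathsf X)\le\eta_0M^2$. For any $x$, the paths lying outside $S$ at time $r$ contribute at most $\eta_0M^2$ to this mass. Consequently $x_0\in S$ and $L_\theta\langle z\rangle(x_0,S)\ge1/(2M^2)$. For $x\in S$, (B1) then gives

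$$L_\theta\langle z\rangle(x,B\cap S)\le R^2\,\frac{L_\theta\langle z\rangle(x,S)}{L_\theta\langle z\rangle(x_0,S)}\,L_\theta\langle z\rangle(x_0,B)\le2R^2M^3L_\theta\langle z\rangle(x_0,B).$$

Thus (D1) holds for blocks of length $2r$, with $\lambda_{\theta,y}=2R^2M^3L_\theta\langle y\rangle(x_0,\cdot)$. Condition (D2) follows from (B4).

Finally, let $P=P^\pi_{\theta^\star}$. The class of initial laws in [2] is defined by $\log^-$ moment bounds, and so is closed under $\nu\mapsto\nu'=(\nu+\pi)/2$. Proposition 1 of [2] states that $n^{-1}\log p_{\theta^\star}^\nu(Y_0^n)$ has the same finite a.s. limit for all $\nu$ in this class. Since $p^{\nu'}_{\theta^\star}\ge p/2$, (2) follows.

**(c)** Condition (W) is assumed. Choose $M$ and $\delta>0$ so that, with probability greater than $\delta$, the stated convergence holds and $\bar g(Y_k)\le M$ for all $k<r$. Given $\eta$, there are then $j$ and a set $A$ of probability at least $\delta$ on which all $\bar g(y_k)\le M$ and $\sup_\theta\sup_{x\notin K_j}p^x_\theta(y)\le\eta$.

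The family $\{Q_\theta(x,\cdot):\theta\in\Theta,\ x\in K_j\}$ is compact in total variation. Let $\lambda$ be the sum of the measures in a finite $\eta M^{-r}$-net of this family. Then $\lambda_{\theta,y}=M\lambda L_\theta\langle y_1^{r-1}\rangle$ satisfies (D1).

When $\bar g(y)<\infty$, the map $\theta\mapsto p^x_\theta(y)$ is continuous, by induction on the length of $y$ and bounded convergence. Integrating against $\lambda$ gives (D2). ∎

## 6. Proof of Theorem 4

We reveal every $m$-th hidden state. The resulting experiment is Markovian and easy to expand. We then show that the revealed states carry negligible information as $m\to\infty$. Viewing the observations as a loss of information follows Le Cam and Yang [16]. The passage to the MLE follows the method of Ibragimov and Has'minskii [18], which was used for finite-state models in [19].

Besides standard martingale and Sobolev inequalities and limit theorems, we use three published facts. The first two apply because (N2) makes $Q_{\theta^\star}$ aperiodic and positive Harris recurrent, and $g_{\theta^\star}>0$.

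- **(F1)** Under these hypotheses, the total variation distance between the filters started from any two initial laws tends to zero almost surely, under any initial law [13, Introduction and Section 5].
- **(F2)** Under the same hypotheses, $P$ and $P^\nu_{\theta^\star}$ are equivalent [1, Lemma 7].
- **(F3)** Suppose probability densities satisfy $\sqrt{\Lambda(\theta)}=1+\frac12(\theta-\theta^\star)^TM+o_{L^2}(|\theta-\theta^\star|)$. Then for any σ-field $\mathcal H$, the same expansion holds for $\mathbb E[\Lambda(\theta)\mid\mathcal H]$, with $M$ replaced by $\mathbb E[M\mid\mathcal H]$ [16; 17, Appendix A.5].

Write $T$ for the time shift, $Q=Q_{\theta^\star}$, $\mathbb P^\nu=\mathbb P^\nu_{\theta^\star}$ and $M_n=M_n(\theta^\star)$. The constant $C$ may change from line to line.

### 6.1. The complete data

Define

$$\Lambda_n(\theta)=\prod_{k=1}^nq_\theta(X_{k-1},X_k)\frac{g_\theta(X_k,Y_k)}{g_{\theta^\star}(X_k,Y_k)},\qquad\Lambda_n^0(\theta)=\frac{g_\theta(X_0,Y_0)}{g_{\theta^\star}(X_0,Y_0)}\Lambda_n(\theta).$$

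Fix $n$ and $\chi\in\{\nu,\pi\}$, and work under $\mathbb P^\chi_{\theta^\star}$. By Scheffé's lemma, $\Lambda_n(\theta)$ is continuous in $L^1$. Hölder's inequality and (N2) then make $|M_n(\theta)|^2\Lambda_n(\theta)$ uniformly integrable along sequences converging in $U$. So $\nabla\sqrt{\Lambda_n}=\frac12M_n(\theta)\sqrt{\Lambda_n}$ is continuous in $L^2$. Integrating along segments shows that $\sqrt{\Lambda_n}$ is differentiable in $L^2$, and hence that $\Lambda_n$ is differentiable in $L^1$.

For bounded $\psi=\psi(X_0^{k-1},Y_1^{k-1})$, differentiate the identity $\mathbb E^\chi_{\theta^\star}[\psi\Lambda_k(\theta)]=\mathbb E^\chi_{\theta^\star}[\psi\Lambda_{k-1}(\theta)]$. This shows that $M_n(\theta)$ is a martingale under $\mathbb P^\chi_\theta$. Burkholder's inequality gives

$$\sup_{\theta\in U}\mathbb E^\chi_\theta|M_n(\theta)|^a\le Cn^{a/2}.\tag{12}$$

### 6.2. The endpoints carry negligible information

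Let $\mathcal H_n=\sigma(X_0,X_n,Y_1^n)$ and $V_n=\mathbb E[M_n\mid\mathcal H_n]$.

**Lemma 5.** $V_n/\sqrt n-\Delta_n\to0$ *in* $L^2(\mathbb P)$.

*Proof.* For random elements $\xi,\zeta$ of Polish spaces, put

$$\beta(\xi,\zeta\mid\mathcal G)=\mathbb E\,\|\mathbb P(\zeta\in\cdot\mid\xi,\mathcal G)-\mathbb P(\zeta\in\cdot\mid\mathcal G)\|.$$

This is the expected distance between the conditional joint law and the product of its marginals, so it is symmetric in $\xi,\zeta$. Let $\beta_k=\beta(X_0,X_k\mid Y_1^k)$. Apply (F1) with initial laws $Q(x,\cdot)$ and $\pi$, and integrate over $x$. This gives $\beta_k\to0$.

Let $n>2k$ and $\xi=X_k^{n-k}$. By the Markov property,

$$\mathbb P(X_n\in\cdot\mid\xi,X_0,Y_1^n)=\mathbb P(X_n\in\cdot\mid X_{n-k},Y_{n-k+1}^n),$$
$$\mathbb P(X_0\in\cdot\mid\xi,Y_1^n)=\mathbb P(X_0\in\cdot\mid X_k,Y_1^k).$$

These two random measures are at expected distance $\beta_k$ from $\mathbb P(X_n\in\cdot\mid Y_{n-k+1}^n)$ and $\mathbb P(X_0\in\cdot\mid Y_1^k)$, respectively. For random measures $\Pi,\Pi'$ with $\Pi'$ being $\mathcal G$-measurable, Jensen's inequality gives $\mathbb E\|\Pi-\mathbb E[\Pi\mid\mathcal G]\|\le2\mathbb E\|\Pi-\Pi'\|$. Therefore

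$$\beta(\xi,X_n\mid X_0,Y_1^n)\le2\beta_k,\qquad\beta(\xi,X_0\mid Y_1^n)\le2\beta_k.$$

By symmetry of $\beta$, any function $F$ of $(\xi,Y_1^n)$ with $|F|\le K$ satisfies

$$\mathbb E\big|\mathbb E[F\mid\mathcal H_n]-\mathbb E[F\mid Y_1^n]\big|\le4K\beta_k.$$

Apply this to each coordinate of $(M_{n-k}-M_k)/\sqrt n$, truncated at level $K$. By (12), the truncation costs at most $C/K$ in $L^1$. The $2k$ omitted summands cost $O(\sqrt{k/n})$. Hence

$$\limsup_n\mathbb E|V_n/\sqrt n-\Delta_n|\le C(K\beta_k+1/K).$$

Let $k\to\infty$ and then $K\to\infty$. The differences are bounded in $L^a$ with $a>2$, so convergence in $L^1$ implies convergence in $L^2$. ∎

### 6.3. Fisher information and the central limit theorem

Put $J_n=\mathbb EV_nV_n^T$. If time is cut into intervals, the pieces of the process are conditionally independent given the hidden states at the cut points. In particular,

$$\mathbb E[M_{n+m}\mid\mathcal H_{n+m},X_n]=V_n+V_m\circ T^n.$$

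The two summands are orthogonal because $\mathbb E[V_m\mid X_0]=0$. Conditioning on $\mathcal H_{n+m}$ gives $J_{n+m}\preceq J_n+J_m$. By Fekete's lemma, applied to each quadratic form, the limit $I=\lim J_n/n$ exists. By Lemma 5, it equals $\lim E\Delta_n\Delta_n^T$.

Fix $m$ and let $N=\lfloor n/m\rfloor$. Define

$$\mathcal G_{n,m}=\sigma(Y_1^n,X_0,X_m,\dots,X_{Nm},X_n),\qquad S_{n,m}=\mathbb E[M_n\mid\mathcal G_{n,m}].$$

Then

$$S_{n,m}=\sum_{i=1}^NV^{(i)}+V_{n-Nm}\circ T^{Nm},\qquad V^{(i)}=V_m\circ T^{(i-1)m}.$$

The $V^{(i)}$ are stationary martingale differences for $\mathcal B_i=\sigma(X_0^{im},Y_0^{im})$. They are ergodic because the chain is mixing. The martingale central limit theorem gives $S_{n,m}/\sqrt n\Rightarrow N(0,J_m/m)$.

Since $V_n=\mathbb E[S_{n,m}\mid\mathcal H_n]$, Pythagoras' theorem and Lemma 5 give

$$\lim_n\mathbb E|S_{n,m}/\sqrt n-\Delta_n|^2=\operatorname{tr}(J_m/m-I),\tag{13}$$

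which tends to $0$ as $m\to\infty$. Hence $\Delta_n\Rightarrow N(0,I)$.

### 6.4. The expansion at a fixed $u$

Put $\theta_n=\theta^\star+u/\sqrt n$ and

$$Z_n(u)=e^{\ell_n(\theta_n)-\ell_n(\theta^\star)}=\mathbb E^\nu[\Lambda_n^0(\theta_n)\mid Y_0^n],\qquad\Psi_n=\exp(u^T\Delta_n-\tfrac12u^TIu).$$

We show that $Z_n(u)-\Psi_n\to0$ in probability.

*The experiment with revealed states.* Let $\tau_i=\mathbb E[\Lambda_m(\theta_n)\mid\mathcal H_m]\circ T^{(i-1)m}$. We compute this conditional expectation under an initial law that dominates $\pi$ and every $\nu Q^k$. Since $X_0$ is $\mathcal H_m$-measurable, the same version is valid for all these initial laws.

Work under $\mathbb P$ and set $W_i=2(\sqrt{\tau_i}-1)$. By (F3),

$$W_i=u^TV^{(i)}/\sqrt n+r_i,\qquad\mathbb Er_i^2=o(1/n).$$

Consequently $\max_{i\le N}|W_i|\to0$ in probability. By the ergodic theorem, both $\sum_iW_i^2$ and $\sum_i\mathbb E[W_i^2\mid\mathcal B_{i-1}]$ tend to $u^TJ_mu/m$ in probability. Orthogonality of martingale differences gives

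$$\sum_i\big(W_i-\mathbb E[W_i\mid\mathcal B_{i-1}]\big)=u^TS_{n,m}/\sqrt n+o_{\mathbb P}(1).$$

Moreover, $\mathbb E[\tau_i\mid\mathcal B_{i-1}]=1$ implies $\mathbb E[W_i\mid\mathcal B_{i-1}]=-\frac14\mathbb E[W_i^2\mid\mathcal B_{i-1}]$. Expanding $\log\tau_i=W_i-\frac14W_i^2+o(W_i^2)$, we get

$$\log\prod_{i=1}^N\tau_i=\frac{u^TS_{n,m}}{\sqrt n}-\frac{u^TJ_mu}{2m}+o_{\mathbb P}(1).\tag{14}$$

*Uniform integrability.* For $m=1$, (14) shows that $\Lambda_n(\theta_n)$ converges in law under $\mathbb P$ to a lognormal variable of mean one. The same holds for $\Lambda_n^0(\theta_n)$ under $\mathbb P^\nu$. Indeed, the factors up to any fixed time $k$ tend to one, and the law of the process from time $k$ on is within $\|\nu Q^k-\pi\|$ of the stationary law. These nonnegative variables have mean one, as does their limit. So $(\Lambda_n^0(\theta_n))_n$ is uniformly integrable under $\mathbb P^\nu$.

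*Removing the revealed states.* Write $A_{n,m}\approx B_{n,m}$ if, for every $\epsilon>0$,
$$\lim_m\limsup_n\operatorname{Prob}(|A_{n,m}-B_{n,m}|>\epsilon)=0.$$
Let $R_{n,m}=\prod_{i=2}^N\tau_i$ and $\Psi_{n,m}=\Psi_{n-m}\circ T^m$. From (13), (14) and the identity $S_{n-m,m}\circ T^m=S_{n,m}-V_m$, we obtain

$$R_{n,m}\approx\Psi_n\approx\Psi_{n,m}\quad\text{under }\mathbb P.\tag{15}$$

Both $R_{n,m}$ and $\Psi_{n,m}$ depend only on the process from time $m$ on. Since $\|\nu Q^m-\pi\|\to0$, we also have $R_{n,m}\approx\Psi_{n,m}$ under $\mathbb P^\nu$.

Now put $\xi_{n,m}=\mathbb E^\nu[\Lambda_n^0(\theta_n)\mid Y_0,\mathcal G_{n,m}]$. By conditional independence, $\xi_{n,m}$ is $R_{n,m}$ times three factors: the time-zero ratio, $\tau_1$, and the factor of the last incomplete block. Each tends to one in $L^1(\mathbb P^\nu)$ by Scheffé's lemma; for the last we also use $\|\nu Q^{Nm}-\pi\|\to0$. Hence $\xi_{n,m}\approx\Psi_{n,m}$ under $\mathbb P^\nu$.

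We have $Z_n(u)=\mathbb E^\nu[\xi_{n,m}\mid Y_0^n]$, and $\Psi_{n,m}$ is a function of $Y_0^n$. So for $K>1$, Jensen's inequality gives

$$\mathbb E^\nu|Z_n(u)-\Psi_{n,m}\wedge K|\le\mathbb E^\nu(\Lambda_n^0(\theta_n)-K)^++\mathbb E^\nu|\xi_{n,m}\wedge K-\Psi_{n,m}\wedge K|.$$

The first term on the right tends to $0$ as $K\to\infty$, uniformly in $n$. The second vanishes as $n\to\infty$ and then $m\to\infty$. In the same double limit, $\mathbb P^\nu(\Psi_{n,m}>K)$ is at most $1/(K-1)$, because $\mathbb E^\nu\xi_{n,m}=1$.

Thus $Z_n(u)\approx\Psi_{n,m}$ under $P^\nu_{\theta^\star}$, and by (F2) also under $P$. With (15), this proves $Z_n(u)-\Psi_n\to0$ in probability.

### 6.5. Uniformity in $u$

Choose $b$ with $d<b<a-d$, and put $\alpha=1-d/b$. Let $D$ be a closed unit cube with $\theta^\star+D/\sqrt n\subset U$. View $\Lambda_n^0$ as a function of $u$ through $\theta=\theta^\star+u/\sqrt n$. Morrey's inequality, applied to $(\Lambda_n^0)^{1/b}$, bounds its Hölder norm (including the supremum norm):

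$$\|\Lambda_n^0\|_{C^\alpha(D)}\le C\|(\Lambda_n^0)^{1/b}\|^b_{C^\alpha(D)}\le C\int_D\Lambda_n^0(\theta)\Big(1+\Big|\frac{s_0(\theta)+M_n(\theta)}{\sqrt n}\Big|^b\Big)du.$$

The function $Z_n$ is an average of $\Lambda_n^0$ against a conditional law that does not depend on $u$. So for any $B\in\sigma(Y_0^n)$, Hölder's inequality and (12) give

$$\mathbb E^\nu\big[1_B\|Z_n\|_{C^\alpha(D)}\big]\le C\sup_{u\in D}P^\nu_{\theta^\star+u/\sqrt n}(B)^{1-b/a}.\tag{16}$$

Take $B$ to be the whole space and use (F2). The Hölder norms of $Z_n$ on bounded sets are then $O_P(1)$. The same is true of $\Psi_n$ and $1/\Psi_n$ as functions of $u$. The convergence in §6.4 is therefore uniform on bounded sets, and we may take logarithms. This proves (a).

### 6.6. Tails, nonsingularity and the estimator

*Assume (3)*, and shrink $U$ so that it holds on $U$. Let $h=h(Y_0^{s-1})$ and $H_\theta(x)=\mathbb E_\theta^xh$. The function

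$$v=\sum_{j\ge0}(Q_\theta^jH_\theta-\pi_\theta H_\theta)$$

satisfies $|v|\le C\Phi_\theta$. Wherever $Q_\theta\Phi_\theta<\infty$, it solves $H_\theta+Q_\theta v-v=\pi_\theta H_\theta$.

Let $\bar h_n$ be the average of $h$ over the windows of length $s$ in $Y_0^n$. Use (6), (N2), and Burkholder's inequality on each residue class. This gives

$$\sup_{\theta\in U}\mathbb E^\nu_\theta|\bar h_n-\pi_\theta H_\theta|^a\le Cn^{-a/2}.$$

Let $B_n=\{|\bar h_n-Eh|\le K/\sqrt n\}$. By Markov's inequality and (3),

$$P^\nu_{\theta^\star}(B_n^c)\le CK^{-a},\qquad P^\nu_{\theta^\star+u/\sqrt n}(B_n)\le C|u|^{-a}\quad\text{for }|u|\ge2K/c.$$

Let $U'$ be the ball concentric with $U$ of half its radius. Cover $\mathcal U_{n,R}=\{u:|u|\ge R,\ \theta^\star+u/\sqrt n\in U'\}$ by lattice cubes and sum (16). For large $R$ and $n$,

$$\mathbb E^\nu\Big[1_{B_n}\sup_{\mathcal U_{n,R}}Z_n\Big]\le C\sum_{j\in\mathbb Z^d,\ |j|\ge R/2}|j|^{-(a-b)}.$$

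The series converges because $a-b>d$. Let $R\to\infty$, then $K\to\infty$, and use (F2):

$$\lim_{R\to\infty}\limsup_nP\Big(\sup_{\mathcal U_{n,R}}Z_n\ge\tfrac12\Big)=0.\tag{17}$$

If $Iu=0$ for some $u\ne0$, then part (a) gives $Z_n(tu)\to1$ in probability for every $t$. This contradicts (17), so $I$ is nonsingular.

*Conversely, assume that $I$ is nonsingular.* For $|f|\le1$, put $v=\sum_j(Q_\theta^jf-\pi_\theta f)$, so that $|v|\le\Phi_\theta$. Then

$$|\pi f-\pi_\theta f|=|\pi v-\pi Q_\theta v|=\big|\mathbb E[v(X_1)(1-\Lambda_1(\theta))]\big|\le\|1-\sqrt{\Lambda_1}\|_2\,\|v(X_1)(1+\sqrt{\Lambda_1})\|_2.$$

The last factor is bounded by (N2), with $\chi=\pi$ and $k=0,1$. By §6.1, it follows that $\|\pi_\theta-\pi\|\le C_0|\theta-\theta^\star|$ near $\theta^\star$.

By (12), the variables $|\Delta_m|^2$ are uniformly integrable. So there is $K$ such that $h=\Delta_m1_{\{|\Delta_m|\le K\}}$ satisfies $E[h\Delta_m^T]\succeq I/2$ for all large $m$. Again by §6.1,

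$$\mathbb E^\pi_\theta h-Eh=\sqrt m\,E[h\Delta_m^T](\theta-\theta^\star)+o(|\theta-\theta^\star|).$$

Replacing the initial law $\pi$ by $\pi_\theta$ changes the left side by at most $KC_0|\theta-\theta^\star|$. Choosing $m$ with $\sqrt m\,\lambda_{\min}(I)/2>KC_0$ gives (3). This proves (b).

*Proof of (c).* Put $\hat u_n=\sqrt n(\hat\theta_n-\theta^\star)$. With probability tending to one, $\hat\theta_n\in U'$ and $Z_n(\hat u_n)\ge1/2$. So (17) gives $\hat u_n=O_P(1)$. Comparing the expansion in (a) at $\hat u_n$ and at $I^{-1}\Delta_n$ yields

$$(\hat u_n-I^{-1}\Delta_n)^TI\,(\hat u_n-I^{-1}\Delta_n)\le o_P(1).$$

This proves (c). ∎

## 7. Examples

### A model outside the earlier consistency theorems

Consider the queue $X_{k+1}=(X_k+\zeta_{k+1}-1)^+$ on $\{0,1,\dots\}$. The arrivals $\zeta_k$ are i.i.d. nonnegative integers, whose law charges $0$ and depends continuously on $\theta$ in a compact set. Let $Y_k$ be $\mathrm{Binomial}(X_k,\alpha)$ with probability $\rho$, and $0$ otherwise. The parameters $\alpha,\rho\in(0,1)$ also depend continuously on $\theta$. Suppose the true queue is stationary with $0<\mathbb EX_0<\infty$.

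Here $\bar g\le1$, and (11) with a geometric density $q$ gives $E\log^-p(Y_0)<\infty$. Also $\sup_\theta g_\theta(x,1)\to0$ as $x\to\infty$, and $P(Y_0=1)>0$. So Proposition 3(c) applies, and the MLE converges to $\Theta^\star$ for any $\nu$ of full support. The family may include heavy-tailed and transient queues.

The results of [2, 3] do not apply, because $g_\theta$ vanishes. Neither does [1]. Since $Q_\theta^l(x+l,\{x\})$ is bounded below, (A3) forces $\lambda(\mathsf X)=\infty$. Then $g_\theta(x,0)\ge1-\rho$ gives $p^\lambda_\theta(0,\dots,0)=\infty$, which violates (A4).

### Stochastic volatility

Let

$$X_{k+1}=\phi X_k+\sigma\zeta_{k+1},\qquad Y_k=\beta e^{X_k/2}\varepsilon_k,$$

with independent standard Gaussian noises and $\theta=(\phi,\sigma,\beta)$.

**Corollary 6.** *Let $\Theta\subset\mathbb R\times(0,\infty)^2$ be compact, let $\theta^\star$ be an interior point with $|\phi^\star|<1$, and let $\nu$ have moments of all orders. Then the MLE is strongly consistent, $I$ is nonsingular, and $\sqrt n(\hat\theta_n-\theta^\star)\Rightarrow N(0,I^{-1})$.*

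*Proof.* We have $\bar g(y)\le1/|y|$, $E|\log|Y_0||<\infty$ and $EY_0^2<\infty$. With (11) for a Gaussian density $q$, this gives the envelope condition in Proposition 3(c). For $y\ne0$, $\sup_\theta g_\theta(x,y)\to0$ as $|x|\to\infty$. The continuity conditions are clear, and (2) follows from (F2).

An invariant probability exists only when $|\phi|<1$. It is then $N(0,\omega)$ with $\omega=\sigma^2/(1-\phi^2)$. Put $\psi(t)=\mathbb Ee^{it\log\varepsilon_0^2}$, which is nonzero for small $t$. The stationary means of $e^{it\log Y_0^2}$ and $e^{it\log(Y_0^2/Y_1^2)}$ are

$$\psi(t)\,e^{it\log\beta^2-t^2\omega/2}\qquad\text{and}\qquad|\psi(t)|^2e^{-t^2\omega(1-\phi)}.$$

As functions of $t$, these determine $\theta$, so $\Theta^\star=\{\theta^\star\}$. For one small $t\ne0$, they have an injective differential in $\theta$, which gives (3).

Condition (N1) is clear. For $n\ge1$, $\|Q_\theta^n(x,\cdot)-Q_\theta^n(x',\cdot)\|\le|\phi|^n|x-x'|/\sigma$. Hence $\Phi_\theta(x)\le C(1+|x|)$ near $\theta^\star$. Under $\mathbb P_\theta^\chi$, the coordinates of $s_k(\theta)$ are $\zeta_kX_{k-1}/\sigma$, $(\zeta_k^2-1)/\sigma$ and $(\varepsilon_k^2-1)/\beta$, with only the last present for $k=0$. All moments of $X_k$ are bounded uniformly in $k$ and in $\theta$ near $\theta^\star$, so (N2) holds. Theorems 1 and 4 now apply. ∎

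### Two hypotheses that cannot be deleted

**Condition (D) in Theorem 1.** Let $\mathsf X$ be the set of nonempty finite binary words. A state emits its first letter and then deletes it. When the word is exhausted, a new state is drawn as follows:

- under $\theta^\star$, a single Bernoulli$(1/3)$ letter;
- under $\theta=\infty$, a single fair letter;
- under $\theta=w$, for a word $w$, the word $w$ with probability $(|w|+1)^{-2}$, and otherwise a single fair letter.

Let $\Theta$ be the one-point compactification of the set of words, together with the isolated point $\theta^\star$. Let $\nu$ be uniform on single letters. Then (2) and the first two conditions of Proposition 3(c) hold.

The parameter $w=Y_1^n$ has likelihood at least $(n+1)^{-2}/2$. By (7), every fixed parameter has exponentially small likelihood. So $\hat\theta_n\to\infty$. But the stationary mean of $Y_0$ under $w$ tends to $1/2$ as $|w|\to\infty$, so $d(\infty,\Theta^\star)>0$.

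**Positivity of $g_\theta$ in Theorem 4(a).** We adapt a standard example of filter instability [20, Example 1.1]. Let $\zeta_k=\pm1$, $k\ge1$, be i.i.d. with mean $\theta$. Put $X_k=(\zeta_{k-1},\zeta_k)$ and $Y_k=\zeta_{k-1}\zeta_k$, with $X_0$ uniform and $\theta^\star=0$. All other parts of (N1) and (N2) hold. However,

$$Z_n(u)=\tfrac12\prod_{k=1}^n\Big(1+\frac{u\zeta_k}{\sqrt n}\Big)+\tfrac12\prod_{k=1}^n\Big(1-\frac{u\zeta_k}{\sqrt n}\Big)\Rightarrow e^{-u^2/2}\cosh(u\mathcal N),$$

where $\mathcal N$ is standard Gaussian. For $u\neq0$ this limit is not lognormal, so the expansion in Theorem 4(a) fails.
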